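# Optimality of tame norm relations for reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groutides proved that the local factor in an integral tame norm relation for $\mathrm{GL}_2\times\mathrm{GL}_2$ is divisible by the Euler factor modulo $p-1$, as conjectured by Loeffler. We prove such a divisibility for arbitrary split reductive groups, at almost all places, under a condition on a single Borel stabiliser. We also determine the exact set of local factors, in every residue characteristic and over every coefficient ring, in seven settings. These include $\mathrm{GL}_n\times\mathrm{GL}_n$, the Asai case of $\mathrm{GL}_n$, $\mathrm{GL}_n\times\mathrm{GL}_{n+1}$, $\mathrm{GSp}_4$ and $\mathrm{GSp}_4\times\mathrm{GL}_2$. The proofs use no zeta integrals and no multiplicity one theorem.

## 1. Introduction

### 1.1 The problem

Let $F$ be a non-archimedean local field with ring of integers $\mathcal O$, uniformiser $\varpi$ and residue field $\mathbb F_q$ of characteristic $p$. Let $G$ be a connected reductive group over $\mathcal O$ and put $K=G(\mathcal O)$. Let $\nu:G\to\mathbb G_m$ be a character inducing a surjection $\bar\nu:K\to\mathbb F_q^\times$, with kernel $K_1$.

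Let $X$ be an affine $G$-scheme of finite type over $\mathcal O$. For a commutative ring $R$ put
$$\mathcal S_R=C_c^\infty(X(F),R),\qquad \Phi_0=1_{X(\mathcal O)},\qquad \mathcal H_R=C_c(K\backslash G(F)/K,R).$$
The Hecke algebra acts on $\mathcal S_R^K$ by $(Pf)(x)=\sum_{gK}P(g)f(g^{-1}x)$. We write $P'(g)=P(g^{-1})$. Let $\operatorname{Tr}=\sum_{\gamma\in K/K_1}\gamma$, and define
$$J_R=\{P\in\mathcal H_R:\ P\Phi_0\in \operatorname{Tr}(\mathcal S_R^{K_1})\}.$$

For Euler systems one takes $X=G\times^HV$, where $H\subset G$ is reductive and $V$ is a representation of $H$. Then $\mathcal S_R^{K_1}$ is the lattice of integral test data of Loeffler–Skinner–Zerbes [LSZ2] (see §2.1). So $J_R$ is the set of all local factors for which their recipe gives an integral tame norm relation. Loeffler's optimality conjecture, as studied in [G1, G2, G3], predicts that these are all divisible by the Euler factor modulo $q-1$.

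### 1.2 Previous results

*Existence* of norm relations with the Euler factor is known in many cases [LSZ1, LSZ2, HJS, GS, LS, Sh1, Sh2]. Cai–Fan–Lai [CFL] give a uniform construction for spherical varieties. Their Eisenstein cases are conditional on a mixed-characteristic version of [SW].

*Optimality* was known, to my knowledge, only in three cases. All are due to Groutides and have $F=\mathbb Q_p$ and $R=\mathbb Z[1/p]$:

- toric periods on $\mathrm{GL}_2$ [G2];
- $\mathrm{GL}_2\times\mathrm{GL}_2$ [G1];
- the Asai case of $\mathrm{GL}_2$ [G3].

The main theorem of [G1] is that data vanishing at the origin give local factors in $(p-1,\mathcal P'_p(1))$, where $\mathcal P_p$ is the Rankin–Selberg Euler polynomial. For general data, [G1] proves this after inverting a central Hecke operator. The introduction of [G3] states the expectation that similar results hold for $\mathrm{GSp}_4$, $\mathrm{GSp}_4\times\mathrm{GL}_2$ and $\mathrm{GU}(2,1)$.

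### 1.3 New results

Fix a Borel subgroup $B=TN$ over $\mathcal O$. Let $\Lambda=\operatorname{Hom}_{\mathcal O}(\mathbb G_m,T)$, let $W$ be the relative Weyl group, and put $\bar R=R/(q-1)R$. The Satake transform gives a surjection
$$\sigma:\mathcal H_R\to\bar R[\Lambda]^W$$
with kernel $(q-1)$ (see §2.3).

For a finite $W$-stable set $\Theta\subset\Lambda$, let $E_\Theta\in\mathcal H_R$ be any element with
$$\sigma(E_\Theta)=\prod_{\theta\in\Theta}(1-e^\theta).$$
The usual Euler factor with weights $\Theta$, with its powers of $q$ cleared from the denominator, is such an element. For a split subtorus $A\subset T$ put
$$I(A)=\{P\in\mathcal H_R:\ \sigma(P)\text{ maps to }0\text{ in }\bar R[\Lambda/X_*(A)]\}.$$

Write $V_n$ for the standard representation of $\mathrm{GL}_n$ and $\varepsilon_i$ for its standard cocharacters.

**Theorem 1.** Let $G=\mathrm{GL}_n\times\mathrm{GL}_n$, $H=\mathrm{GL}_n$, $V=V_n$ and $\nu=\det g_2$, with $n$, $F$ and $R$ arbitrary. Let $\mathcal E\in\mathcal H_{\mathbb Z}$ have classical Satake transform $q^d\prod_{i,j}(1-x_iy_j)$, where $d$ is large enough to clear denominators.

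(a) The map $P\mapsto P\Phi_0$ is an isomorphism $\mathcal H_R\to\mathcal S_R^K$. Thus every integral datum has a unique local factor.

(b) $J_R=(q-1,\mathcal E)$.

(c) Suppose $q-1$ is not a zero divisor in $R$. The local factors of data vanishing at the origin of $V$ form exactly the ideal
$$(\mathcal E)+(q-1)\mathfrak d,$$
where $\mathfrak d$ is the kernel of the map $P_1\otimes P_2\mapsto P_1P_2'$ from $\mathcal H_R$ to the Hecke algebra of $\mathrm{GL}_n$.

For $n=2$, with the usual operators $T_i,S_i$, the ideal in (c) is
$$\big(\mathcal E,\ (q-1)(1-S_1S_2),\ (q-1)(T_1-S_1T_2)\big).$$
This is strictly smaller than the bound given in [G1] for the same data.

For the next theorem, $E/F$ is the unramified quadratic extension. The group $H_2=\mathrm{GL}_2\times_{\mathbb G_m}\mathrm{GL}_2\subset\mathrm{GSp}_4$ acts on the orthogonal sum of two symplectic planes $V^{(1)}\oplus V^{(2)}$. Put $\theta_{\rm Sg}(t)=(\operatorname{diag}(t,1),\operatorname{diag}(t,1))\in H_2$.

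| | $G$ | $H\to G$ | $V$ | $\nu$ | $\Theta$: $W$-orbits of | Euler factor |
|---|---|---|---|---|---|---|
| 1 | $\mathrm{GL}_n\times\mathrm{GL}_n$ | diagonal $\mathrm{GL}_n$ | $V_n$ | $\det g_2$ | $(\varepsilon_1,\varepsilon_1)$ | degree $n^2$ |
| 2 | $\operatorname{Res}_{E/F}\mathrm{GL}_n\times\mathbb G_m$ | $\mathrm{GL}_n$, $h\mapsto(h,\det h)$ | $V_n$ | projection to $\mathbb G_m$ | $(\varepsilon_1,1)$, and $(\varepsilon_1+\varepsilon_2,2)$ if $n\ge2$ | Asai |
| 3 | $\mathrm{GL}_n\times\mathrm{GL}_{n+1}$ | diagonal $\mathrm{GL}_n$ | $0$ | $\det g_1$ | $(\varepsilon_1,\varepsilon_1)$ | degree $n(n+1)$ |
| 4 | $\mathrm{GL}_3\times\mathbb G_m$ | $\mathrm{GL}_2\times\mathbb G_m$, $(h,z)\mapsto(\operatorname{diag}(h,z),\det h)$ | $V_2$ | $(g,c)\mapsto\det g/c$ | $(\varepsilon_1+\varepsilon_3,1)$ | degree 3 |
| 5 | $\mathrm{GSp}_4$ | $H_2$ | $V^{(1)}\oplus V^{(2)}$ | similitude | $\theta_{\rm Sg}$ | spin |
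| 6 | $\mathrm{GSp}_4\times_{\mathbb G_m}\mathrm{GL}_2$ | $H_2$, $h\mapsto(h,h_2)$ | $V^{(1)}$ | similitude | $\theta_{\rm Sg}$ | degree 8 |

Rows 3 and 4 are $\mathrm U(n)\times\mathrm U(n+1)$ and $\mathrm{GU}(2,1)$ at split places.

**Theorem 2.** Let $F$ and $R$ be arbitrary.

(a) In each row of the table, $J_R=(q-1,E_\Theta)$.

(b) (Friedberg–Jacquet case.) Let $G=\mathrm{GL}_{2n}\times\mathbb G_m$, with $\nu$ the second projection, and let $V=0$. Embed $H=\mathrm{GL}_n\times\mathrm{GL}_n$ by $(h_1\oplus h_2,\det h_1/\det h_2)$. Then $P\in J_R$ if and only if the restriction of $\sigma(P)(x_1,\dots,x_{2n};z)$ to $x_{n+i}=x_i^{-1}$ is divisible by $\prod_{i=1}^n(1-x_iz)(1-x_i^{-1}z)$.

In both theorems $V$ may be replaced by its dual, which is the convention of [G1]. Indeed, $g\mapsto{}^tg^{-1}$ preserves $H$, $K_1$ and all the ideals above.

**Theorem 3.** Let $G$ be a split reductive group over a number field $k$, with a character $\nu$. Let $X$ be any affine $G$-variety over $k$, and fix integral models away from finitely many places. Suppose that a subtorus $A\subset T$ is a maximal torus of the stabiliser $B_x$ of some $x\in X(k)$, and that $\langle\nu,\theta\rangle=1$ for some $\theta\in X_*(A)$.

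Then at all but finitely many places, $J_R\subset I(A)$ for every $R$. If $A=\theta(\mathbb G_m)$, this says that $J_R\subset(q-1,E_{W\theta})$.

We apply this to spherical varieties and to $\mathrm{GSp}_{2g}$ in §3.3.

The main new content is the upper bound on $J_R$ outside the three known cases. The lower bounds in Theorem 2 overlap with the existence results cited above, but are proved here independently of them. We do not treat unitary groups at inert places. As in [G1], the theorems concern relations between test data, and so do not exclude additional relations in a particular cohomology group.

**Sources of the method.** The upper bound uses the horospherical transform, familiar from [SW], with coefficients modulo $q-1$ and on a non-open Borel orbit. Section 4 adapts the Brauer homomorphism of Treumann–Venkatesh [TV] to the modulus $q-1$. The description of integral data as functions on $X$ appears in [LS, CFL] and, in another form, in [G1]. Theorem 1(a) is an integral version, for all $F$, of the freeness of the mirabolic Hall bimodule [FGT]. The description of orbits in its proof is in the spirit of [DP].

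## 2. Preliminaries

### 2.1 Integral data

Let $X=G\times^HV$ be as in Theorem 2, with points written $[g,v]$, where $[gh,v]=[g,hv]$. In all these cases, $H$-torsors over $F$ and over $\mathcal O$ are trivial. Hence $X(F)=G(F)\times^{H(F)}V(F)$, and likewise over $\mathcal O$. The map $[g,v]\mapsto(g^{-1}K,v)$ gives a bijection
$$K\backslash X(F)=H(F)\backslash\big(G(F)/K\times V(F)\big).\tag{1}$$
Corresponding stabilisers are conjugate by $g$.

Let $R\subset\mathbb C$, let $U\subset K$ be open, and give $H(\mathcal O)$ volume one. In [LSZ2, G1], the integral data of level $U$ form a lattice in the $H(F)$-coinvariants of $C_c^\infty(V(F))\otimes C_c^\infty(G(F))$. This lattice is spanned by the classes $[\phi\otimes1_{\gamma U}]$ with $\phi$ valued in
$$\operatorname{vol}(\operatorname{Stab}_{H(F)}\phi\cap\gamma U\gamma^{-1})^{-1}R.$$

Integration along the fibres of the principal bundle $G(F)\times V(F)\to X(F)$,
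$$\phi\otimes\xi\longmapsto\Big([g,v]\mapsto\int_{H(F)}\xi(hg^{-1})\phi(hv)\,dh\Big),$$
identifies the coinvariants $G(F)$-equivariantly with $\mathcal S_{\mathbb C}$. It sends $[1_{V(\mathcal O)}\otimes1_K]$ to $\Phi_0$.

*It also identifies the integral data with $\mathcal S_R^U$.* To see this, put $C=H(F)\cap\gamma U\gamma^{-1}$. The image of $\phi\otimes1_{\gamma U}$ is supported on the $U$-translates of the points $[\gamma^{-1},v]$, where its value is $\int_C\phi(hv)\,dh$. For integral data this lies in $R$. Conversely, an element of $\mathcal S_R^U$ is a finite sum of functions with such supports. Each is given by a $C$-invariant $R$-valued function $\psi$ on $V(F)$, and we take $\phi=\psi/\operatorname{vol}(C)$.

The same argument matches data with $\phi(0)=0$ with functions vanishing on the zero section of $X$.

### 2.2 The image of the trace

The following lemma is essentially the trace criterion of [Sh1].

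**Lemma 2.1.** Let $f\in\mathcal S_R^K$. Suppose that $f(x)\in|\bar\nu(K_x)|\,R$ for every $x\in X(F)$, where $K_x$ is the stabiliser of $x$. Then $f=\operatorname{Tr}f_1$ for some $f_1\in\mathcal S_R^{K_1}$ with $\operatorname{supp}f_1\subset\operatorname{supp}f$.

*Proof.* The finite group $\Gamma=K/K_1$ acts on the profinite set $Y=K_1\backslash\operatorname{supp}f$. The stabiliser of the class of $x$ is $\bar\nu(K_x)$.

Each $y\in Y$ has a compact open $\Gamma_y$-stable neighbourhood $U_y$ on which $f$ is constant and such that $\gamma U_y\cap U_y=\emptyset$ for $\gamma\notin\Gamma_y$. Cover $Y$ by finitely many sets $\Gamma U_{y_i}$, and put $U_i=U_{y_i}\setminus\bigcup_{j<i}\Gamma U_{y_j}$. Write $f(y_i)=|\Gamma_{y_i}|r_i$. Then $f_1=\sum r_i1_{U_i}$ has trace $f$. ∎

### 2.3 The Satake transform modulo $q-1$

For $P\in\mathcal H_R$ and $\mu\in\Lambda$ put
$$c_\mu(P)=\sum_{gK\subset N(F)\varpi^\mu K}P(g),\qquad \sigma(P)=\sum_\mu c_\mu(P)e^\mu\in\bar R[\Lambda].$$
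We use two classical facts [Ca, §IV].

- Over $\mathbb C$, the map $P\mapsto\sum q^{-\langle\rho,\mu\rangle}c_\mu(P)e^\mu$ is a ring homomorphism with $W$-invariant values. Here $\rho$ is the half-sum of the positive absolute roots.
- Let $P=1_{K\varpi^\lambda K}$ with $\lambda$ dominant. Then $c_\lambda(P)$ is a power of $q$, and $c_\mu(P)=0$ for dominant $\mu\not\le\lambda$.

Since $\langle\rho,w\mu-\mu\rangle\in\mathbb Z$, the homomorphism $\sigma$ takes values in $\bar R[\Lambda]^W$. It is unitriangular with respect to the bases of double cosets and of orbit sums. It therefore induces an isomorphism
$$\mathcal H_{\bar R}\simeq\bar R[\Lambda]^W.$$

By the same triangularity, an Euler factor with classical transform $\prod_{\theta\in\Theta}(1-q^{-s_\theta}e^\theta)$, where $s_\theta\in\langle\rho,\theta\rangle+\mathbb Z$, lies in $\mathcal H_{\mathbb Z[1/p]}$. Its image under $\sigma$ is $\prod(1-e^\theta)$.

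**Lemma 2.2.** Let $\theta_1,\dots,\theta_r\in\Lambda$ be primitive. Suppose that the elements of $\Theta=\bigcup W\theta_i$ are pairwise non-proportional. Then
$$\bigcap_i I(\theta_i(\mathbb G_m))=(q-1,E_\Theta).$$

*Proof.* By $W$-invariance, $P$ lies in the left side if and only if $1-e^\theta$ divides $\sigma(P)$ for all $\theta\in\Theta$.

For distinct $\theta,\theta'\in\Theta$, the element $\theta'$ has infinite order in $\Lambda/\mathbb Z\theta$. So $1-e^{\theta'}$ is not a zero divisor in $\bar R[\Lambda]/(1-e^\theta)$. The condition is therefore equivalent to divisibility by the product. The product is an invariant non-zero-divisor, so the quotient is invariant. ∎

For a single orbit with $\langle\nu,\theta\rangle=\pm1$, the hypotheses hold automatically because $\nu$ is $W$-invariant. They also hold in row 2 of the table.

## 3. The upper bound

### 3.1 Good points

Let $S\subset T$ be a subtorus with $\bar\nu(S(\mathcal O))=\mathbb F_q^\times$, and let $A$ be its maximal split subtorus. Call $x\in X(\mathcal O)$ **good for $S$** if the following hold, with $\Omega=N(F)x$.

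- **(G1)** $S$ fixes $x$, and the stabiliser $N_x$ of $x$ in $N_F$ is smooth.
- **(G2)** $\Omega$ is closed in $X(F)$, and $\Omega\cap X(\mathcal O)=N(\mathcal O)x$.
- **(G3)** There is a homomorphism $\eta:\Lambda/X_*(A)\to\mathbb Z$ such that, whenever $\varpi^{-\mu}\Omega$ meets $X(\mathcal O)$, either $\eta(\mu)>0$ or $\mu\in X_*(A)$.

**Proposition 3.1.** If $X$ has a good point for $S$, then $J_R\subset I(A)$.

*Proof.* We may replace $R$ by $\bar R$. Then $q=1$ in $R$, and $p$ is invertible.

Give $\Omega\simeq N(F)/N_x(F)$ the invariant measure for which $N(\mathcal O)x$ has volume one. The group $N(F)$ is an increasing union of open pro-$p$ subgroups, so compact open subsets of $\Omega$ have volume in $\mathbb Z[1/p]$. Since $\Omega$ is closed, we obtain an $N(F)$-invariant linear form
$$\ell:\mathcal S_R\to R,\qquad \ell(f)=\int_\Omega f.$$
An element $s\in S(F)$ preserves $\Omega$. It scales the measure by the absolute value of its determinant on $\operatorname{Lie}N/\operatorname{Lie}N_x$, which is a power of $q$. Hence $\ell$ is also $S(F)$-invariant.

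For $f\in\mathcal S_R^K$ define $r_f(\lambda)=\ell(\varpi^\lambda f)$. This is a function on $\bar\Lambda=\Lambda/X_*(A)$. It has three properties.

1. *If $f=\operatorname{Tr}f_1$, then $r_f=0$.* Choose representatives $s$ of $K/K_1$ in $S(\mathcal O)$. Then
$$r_f(\lambda)=\sum_s\ell(s\varpi^\lambda f_1)=(q-1)\ell(\varpi^\lambda f_1)=0.$$

2. *We have $r_{Pf}(\lambda)=\sum_\mu c_\mu(P)\,r_f(\lambda+\mu)$.* Indeed, by the Iwasawa decomposition each coset has the form $n\varpi^\mu K$, and $\ell(\varpi^\lambda n\varpi^\mu f)=\ell(\varpi^{\lambda+\mu}f)$.

3. *We have $r_{\Phi_0}(0)=1$, and $r_{\Phi_0}(\mu)=0$ if $\mu\ne0$ in $\bar\Lambda$ and $\eta(\mu)\le0$.* These statements follow from (G2) and (G3).

Let $P\in J_R$, and let $\sum b_\mu e^\mu$ be the image of $\sigma(P)$ in $R[\bar\Lambda]$. Properties 1 and 2 give
$$\sum_\mu b_\mu\, r_{\Phi_0}(\lambda+\mu)=0\quad\text{for all }\lambda.$$
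If some $b_\mu$ is nonzero, choose $\mu_0$ maximising $\eta$ among such $\mu$, and put $\lambda=-\mu_0$. By property 3 the sum equals $b_{\mu_0}$, a contradiction. ∎

### 3.2 Two sources of good points

**Lemma 3.2.** Suppose $X$ is smooth over $\mathcal O$ with geometrically irreducible fibres. Let $x\in X(\mathcal O)$ have scheme-theoretic stabiliser $S$ in $B$, and suppose that $X$ and $B/S$ have the same relative dimension. Then $x$ is good for $S$.

*Proof.* The orbit map $B/S\to X$ is a monomorphism of smooth schemes of the same relative dimension, so it is an open immersion. Its image $X^\circ\simeq N\times(T/S)$ is affine. Hence $X\setminus X^\circ$ is empty or of pure codimension one. It does not contain the special fibre, so it is the closure of its generic fibre.

Over $\bar F$, the ideal of $X\setminus X^\circ$ contains a $B$-eigenvector $f$. Scale it so that $f(bx)=\chi(b)$ for a character $\chi$ of $T/S$. After multiplying $f$ by its Galois conjugates, we may assume that $\chi$ is defined over $\mathcal O$.

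Then $f$ is regular on $X_F\cup X^\circ$, whose complement has codimension at least two. So $f\in\mathcal O[X]$, and $X^\circ$ is its non-vanishing locus.

Put $\eta(\mu)=-\langle\chi,\mu\rangle$. If $y=\varpi^{-\mu}nx$ lies in $X(\mathcal O)$, then $\eta(\mu)=\operatorname{val}f(y)\ge0$. If equality holds, then $y\in X^\circ(\mathcal O)$. Its coordinate in $T/S$ is then integral, which gives $\mu\in X_*(A)$. This proves (G3).

When $\mu=0$, the coordinate in $N$ gives $n\in N(\mathcal O)$. Also $\Omega$ is closed in $\{f=1\}\subset X^\circ(F)$, hence in $X(F)$. This proves (G2). Finally $N_x$ is trivial, so (G1) holds. ∎

**Proof of Theorem 3.** We show that $x$ is good for $A$ at almost all places. Condition (G1) holds because $k$ has characteristic zero.

Let $Z$ be the closure of $Bx$. The ideal of $Z\setminus Bx$ in $k[Z]$ contains a $B$-eigenvector $f$. We may assume $f(bx)=\chi(b)$ for a character $\chi$, and then $Bx=\{f\ne0\}$.

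Let $\chi_1,\dots,\chi_r$ generate the characters of $B$ trivial on $B_x$. The image of $B_x$ in $T$ has identity component $A$, so the common kernel of the $\chi_i$ on $\Lambda$ is $X_*(A)$. The functions $f_i(bx)=\chi_i(b)$ are units on $Bx$. Hence $f^af_i^{\pm1}\in k[Z]$ for some $a$.

The orbit $Nx$ is closed in $X$ by the Kostant–Rosenlicht theorem. The map $N\to Nx$ is a torsor under a unipotent group over an affine variety in characteristic zero, so it has a section over $k$.

After discarding finitely many places, the following hold over each remaining completion $F$:

- $x\in X(\mathcal O)$;
- $f$ and the $f^af_i^{\pm1}$ take integral values on $Z(F)\cap X(\mathcal O)$;
- the section maps $(Nx)(F)\cap X(\mathcal O)$ into $N(\mathcal O)$.

The section shows that $\Omega=(Nx)(F)$, and (G2) follows.

Suppose $y=\varpi^{-\mu}nx$ is integral. Then $\eta(\mu):=-\langle\chi,\mu\rangle=\operatorname{val}f(y)\ge0$. In case of equality all the $f_i(y)$ are units, so $\mu\in X_*(A)$. This is (G3).

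The cocharacter $\theta$ shows that $\bar\nu(A(\mathcal O))=\mathbb F_q^\times$. Now apply Proposition 3.1, and Lemma 2.2 for the last assertion. ∎

### 3.3 Two applications

**Corollary 3.3.** Let $G$, $k$, $\nu$ be as in Theorem 3. Let $X$ be a normal affine spherical variety whose open $B$-orbit has trivial stabiliser, and write $f_\chi$ for the rational $B$-eigenfunction of weight $\chi$. Let $D$ be a geometrically irreducible $B$-stable prime divisor, and define $\theta_D\in\Lambda$ by $\langle\chi,\theta_D\rangle=\operatorname{ord}_Df_\chi$.

Assume that $\langle\nu,\theta_D\rangle=\pm1$ and that the $B$-stabiliser of a general point of $D$ contains a nontrivial torus. Then $J_R\subset(q-1,E_{W\theta_D})$ at almost all places.

*Proof.* Since $B$ has finitely many orbits, $D$ contains a dense one. As $B$ is split solvable, this orbit has a $k$-point $x$. After translating $x$ by $N(k)$, a maximal torus $A\neq1$ of $B_x$ lies in $T$.

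If $\langle\chi,\theta_D\rangle=0$, then $f_\chi$ restricts to a nonzero eigenfunction on $D$, so $\chi$ is trivial on $A$. Thus $A=\theta_D(\mathbb G_m)$, and Theorem 3 applies. Replacing $\theta_D$ by $-\theta_D$ does not change the ideal. ∎

The stabiliser hypothesis holds for every colour moved by a simple root $\alpha$ of type T. In that case the $B$-stabiliser has dimension one and lies in the stabiliser in the parabolic $P_\alpha$, whose identity component is a one-dimensional torus. So, for strongly tempered varieties, Corollary 3.3 is an optimality counterpart to the construction of [CFL].

**Example 3.4.** Sphericity is not needed. Let $G=\mathrm{GSp}_{2g}$ with $\nu$ the similitude. Let $H$ be the fibre product of $g$ copies of $\mathrm{GL}_2$ over the determinant, and let $V$ be the standard representation of the first copy.

Let $\theta(t)=(\operatorname{diag}(t,1),\dots,\operatorname{diag}(t,1))$, with centraliser $M=\mathrm{GL}_g\times\mathbb G_m$. Take $x=[m,v]$, where $v\neq0$ is fixed by $\theta$, and $m\in M(k)$ is such that the flag $m^{-1}(B\cap M)$ begins with the line through $(1,\dots,1)$.

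The group $H\cap M$ is the diagonal torus, and the stabiliser in it of this flag and $v$ is $\theta(\mathbb G_m)$. Any torus of $B_x$ containing $\theta(\mathbb G_m)$ lies in $M$, and so equals $\theta(\mathbb G_m)$.

Hence at almost all places every local factor is divisible modulo $q-1$ by the spin Euler factor of degree $2^g$. For $g=3$, this is the factor in Shah's norm relations [Sh2].

## 4. Localisation modulo $q-1$

A cocharacter is *minuscule* if its pairing with every absolute root lies in $\{0,\pm1\}$. In this section $A\subset T$ is a split subtorus such that $X_*(A)$ is generated by minuscule cocharacters. Put $M=Z_G(A)$ and $B_M=B\cap M$.

**Lemma 4.1.** Suppose $q=1$ in $R$. Let $P\in\mathcal H_R$ and $f\in\mathcal S_R^K$, and let $y\in X(F)$ be fixed by $A$.

(i) $\sigma_M(P|_{M(F)})=\sigma(P)$, where $\sigma_M$ is the transform for $M$.

(ii) $(Pf)(y)=\sum_{m\in M(F)/M(\mathcal O)}P(m)f(m^{-1}y)$.

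(iii) If $P\in I(A)$, then $(Pf)(y)=0$.

*Proof.* We first show that every finitely supported $A(\mathcal O)$-invariant function $\varphi:G(F)/K\to R$ satisfies
$$\sum_{G(F)/K}\varphi=\sum_{M(F)/M(\mathcal O)}\varphi.\tag{2}$$
By passing to successive centralisers, we may assume that $A$ is the image of one minuscule cocharacter $\theta$.

Let $MU$ be the parabolic subgroup attached to $\theta$. Then $U$ is a vector group on which $M$ acts linearly and $\theta(t)$ acts by the scalar $t$. By the Iwasawa decomposition, $G(F)/K$ is the disjoint union over $m\in M(F)/M(\mathcal O)$ of the sets
$$U(F)mK/K\simeq U(F)/mU(\mathcal O)m^{-1}.$$
Each is an $\mathcal O$-module on which $\theta(\zeta)$ acts as multiplication by $\zeta$, for $\zeta\in\mu_{q-1}(\mathcal O)$. If $\zeta\ne1$, then $\zeta-1$ is a unit. So every nonzero element has an orbit of size $q-1$, and these orbits contribute zero to the sum. This proves (2).

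For (i), apply (2) to $P\cdot1_{N(F)\varpi^\mu K}$. For (ii), apply it to $gK\mapsto P(g)f(g^{-1}y)$.

For (iii), let $\bar P(m)=\sum_{\lambda\in X_*(A)}P(m\varpi^\lambda)$. Since $A$ is split, $(M/A)(F)=M(F)/A(F)$, and $\bar P$ is an element of the spherical Hecke algebra of $M/A$. By (i), its Satake transform is the image of $\sigma(P)$ in $R[\Lambda/X_*(A)]$, which is zero. So $\bar P=0$ by §2.3. The function $m\mapsto f(m^{-1}y)$ is $A(F)$-invariant, so the sum in (ii) vanishes. ∎

Now let $X=G\times^HV$ be as in §2.1. Assume $A\subset H$, and put $H_M=H\cap M$. We introduce two conditions.

**(O)** There are an $H_M$-stable direct summand $V'\subset V^A$, elements $m\in M(\mathcal O)$ and $v\in V'(\mathcal O)$, and a subtorus $S\subset T$, such that:

- $A$ is the maximal split subtorus of $S$, and $\bar\nu(S(\mathcal O))=\mathbb F_q^\times$;
- the point $(m^{-1}B_M,v)$ of $M/B_M\times V'$ has scheme-theoretic stabiliser $m^{-1}Sm$ in $H_M$;
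- $\dim H_M-\dim S=\dim(M/B_M\times V')$.

**(E)** This is a condition on a finite family $A_1,\dots,A_r$ of tori as above. Suppose that $(gK,v)\in G(F)/K\times V(F)$ is fixed by an element $s\in H(F)$ of finite order prime to $p$, with $\nu(s)\ne1$. Then for some $i$ it is $H(F)$-conjugate to a pair $(mK,v')$ with $m\in Z_G(A_i)(F)$ and $v'$ fixed by $A_i$.

**Proposition 4.2.** If each $A_i$ satisfies (O) and the family satisfies (E), then $J_R=\bigcap_iI(A_i)$.

*Proof.* *Upper bound.* Fix $A=A_i$ and put $Y=M\times^{H_M}V'$. It is smooth with geometrically irreducible fibres.

It is also a closed subscheme of $X^A$. Indeed, a point $gH$ of $(G/H)^A$ defines a homomorphism $A\to H$ by $a\mapsto g^{-1}ag$. The point lies in $M/H_M$ exactly when this homomorphism is locally $H$-conjugate to the inclusion. That condition is open and closed, by rigidity of homomorphisms from tori to reductive groups. The scheme $Y$ is a subbundle of the restriction of $X$ to $M/H_M$.

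By (O) and Lemma 3.2, the point $[m,v]$ of the $M$-scheme $Y$ is good for $S$.

Suppose $P\Phi_0=\operatorname{Tr}f_1$. Reduce modulo $q-1$ and restrict to $Y(F)$, taking representatives of $K/K_1$ in $S(\mathcal O)$. By Lemma 4.1(ii),
$$P|_{M(F)}\cdot1_{Y(\mathcal O)}=\operatorname{Tr}(f_1|_{Y(F)}).$$
Proposition 3.1 for $(M,Y)$, together with Lemma 4.1(i), gives $P\in I(A)$.

*Lower bound.* Let $P\in\bigcap I(A_i)$, and let $x\in X(F)$ satisfy $\bar\nu(K_x)\ne1$. Choose $\gamma\in K_x$ with $\bar\nu(\gamma)\neq1$. The closed subgroup generated by $\gamma$ is the product of a pro-$p$ group and a finite group of order prime to $p$. The prime-to-$p$ part of $\gamma$ has the same image under $\bar\nu$.

By (1) and (E), the orbit $Kx$ contains a point fixed by some $A_i$. Lemma 4.1(iii) gives $(P\Phi_0)(x)\in(q-1)R$. Lemma 2.1 now shows that $P\in J_R$. ∎

## 5. Proof of Theorem 2

For (a), let the $A_i$ be the images of the cocharacters listed in the table. These cocharacters are minuscule and factor through $H$. By Proposition 4.2 and Lemma 2.2, it suffices to check (O) and (E). Unless stated otherwise, $S=A$ and $V'=V^A$.

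In checking (E), we regard $gK$ as a lattice or a pair of lattices. A central factor $\mathbb G_m$ plays no role. We must find a basis in which the lattices are graded by the weight spaces of some $A_i$, and in which $v$ has weight zero.

If $s$ has order $d$ prime to $p$ and $\zeta\in F$ is an eigenvalue, its eigenprojector $d^{-1}\sum_j\zeta^{-j}s^j$ preserves every $s$-stable lattice. We use this throughout.

### 5.1 Rows 1–3: condition (O)

Let $\mathrm{Fl}_r$ be the flag scheme of $\mathrm{GL}_r$. We use the following fact.

$(*)$ The point of $\mathrm{Fl}_r\times\mathrm{Fl}_r\times V_r$ consisting of the standard flag, the opposite flag and $(1,\dots,1)$ has trivial stabiliser in $\mathrm{GL}_r$. This scheme has relative dimension $r^2$.

*Row 1.* Here $H_M=A\times\mathrm{GL}_{n-1}$, and (O) is $(*)$ with $r=n-1$.

*Row 3.* The same group acts on $\mathrm{Fl}_{n-1}\times\mathrm{Fl}_n$. The flags in $\mathrm{Fl}_n$ whose line is complementary to $V_{n-1}$ form an open subscheme, equivariantly isomorphic to $\mathrm{Fl}_{n-1}\times V_{n-1}$. So $(*)$ applies again.

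*Row 2.* Identify $\mathcal O^r$ with the étale algebra $\mathcal O_E^{\lfloor r/2\rfloor}\times\mathcal O^{r\bmod 2}$. Order its $r$ eigenlines over $\mathcal O_E$ so that conjugation reverses the order. The resulting flag and the vector $1$ give a point of $\operatorname{Res}\mathrm{Fl}_r\times V_r$. Over $\mathcal O_E$ this is the point in $(*)$. Taking $r=n-1$ proves (O) for $(\varepsilon_1,1)$.

For $(\varepsilon_1+\varepsilon_2,2)$, the group $H_M=\mathrm{GL}_2\times\mathrm{GL}_{n-2}$ acts on
$$\operatorname{Res}\mathbb P^1\times(\operatorname{Res}\mathrm{Fl}_{n-2}\times V_{n-2}).$$
In the second factor use the point just constructed. In the first use an eigenline of $\mathcal O_E$ acting on $\mathcal O^2\simeq\mathcal O_E$. The stabiliser is $\operatorname{Res}_{\mathcal O_E/\mathcal O}\mathbb G_m$, and the dimensions agree. In the eigenbasis the stabiliser becomes
$$S=\{(\operatorname{diag}(z,\bar z,1,\dots,1),z\bar z)\}.$$
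Its maximal split subtorus is $A$. On $S$ the character $\nu$ is the norm, which is onto $\mathbb F_q^\times$.

### 5.2 Rows 1–3: condition (E)

Write $F^n=U\oplus U'$, where $U'$ is the fixed space of $s$ and $U$ is its $s$-stable complement. Then $U\ne0$ and $v\in U'$. All the lattices split along this decomposition. In row 3, the additional coordinate line is counted with $U'$.

In rows 1 and 3, the elementary divisor theorem gives a basis of $U$ adapted to both lattices. Splitting off its first vector proves (E).

In row 2, condition (E) follows from the next lemma.

**Lemma 5.1.** Let $U\neq0$ be a finite-dimensional $F$-vector space and $L\subset U_E$ an $\mathcal O_E$-lattice. There is a decomposition $U=U_1\oplus U_2$ with $\dim U_1\in\{1,2\}$ and
$$L=(L\cap U_{1,E})\oplus(L\cap U_{2,E}).$$

*Proof.* Let $c\ge0$ be minimal with $\varpi^c\bar L\subset L$. If $c=0$, then $L$ descends to $\mathcal O$, and we split off a line.

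Otherwise, $\tau(u)=\varpi^c\bar u$ is a semilinear endomorphism of $L$. It is nonzero modulo $\varpi$ and satisfies $\tau^2=\varpi^{2c}$. Choose $u\in L$ with $\tau u\notin\varpi L$. Since $\tau^2\equiv0$, the vectors $u$ and $\tau u$ are independent modulo $\varpi$.

Choose a linear form $\alpha:L\to\mathcal O_E$ with $\alpha(u)=0$ and $\alpha(\tau u)=1$. Put $\beta(w)=\overline{\alpha(\tau w)}$. Then $\beta$ is linear, $\beta(u)=1$ and $\beta(\tau u)=0$. Therefore
$$L=\langle u,\tau u\rangle\oplus(\ker\alpha\cap\ker\beta).$$
Both summands are $\tau$-stable, so their $E$-spans descend to $F$. ∎

### 5.3 Rows 4–6: condition (O)

Here $M/B_M=\mathbb P^1$ and $H_M$ is a torus of rank three. Its elements are $(\operatorname{diag}(a,b),z)$ in row 4, and $(\operatorname{diag}(a,b),\operatorname{diag}(z,ab/z))$ in rows 5 and 6.

Let $V'$ be the second coordinate line of $V_2$, respectively of $V^{(1)}$. Then $H_M$ acts on $\mathbb P^1\times V'$ through the characters $a/z$ and $b$. The stabiliser of $(1,1)$ is $\{a=z,\ b=1\}=A$, and the dimensions agree.

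### 5.4 Row 4: condition (E)

We have a lattice $L\subset F^2\oplus Fe_3$ and an element $s=(h,z)$ with $z\ne1$. Put $L_1=L\cap F^2$. We need a basis $e_1,e_2$ of $F^2$ with
$$v\in Fe_2,\qquad L=(L\cap\langle e_1,e_3\rangle)\oplus(L\cap Fe_2).$$

- Suppose $v=0$. Write $L=L_1+\mathcal O(u+ce_3)$ with $u\in F^2$. Take a basis of $L_1$ with $u\in Fe_1$.
- Suppose $v\ne0$ and $z$ is an eigenvalue of $h$. Then $h$ has eigenvalues $z$ and $1$. Take corresponding eigenvectors $e_1,e_2$.
- Suppose $v\neq0$ and $z$ is not an eigenvalue of $h$. Then $L=L_1\oplus(L\cap Fe_3)$. Take a basis of $L_1$ with $v\in Fe_2$.

### 5.5 Rows 5 and 6: condition (E)

We have a lattice $L\subset V^{(1)}\oplus V^{(2)}$, which is self-dual after scaling the symplectic form, and a vector $v_1\in V^{(1)}$. In $V^{(2)}$ we also have a vector $v_2$ (row 5) or a lattice $L'$ (row 6).

We need bases $e_i,f_i$ of $V^{(i)}$ such that each given $v_i$ lies in $Ff_i$, the lattice $L'$ (if present) splits along $e_2,f_2$, and
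$$L=(L\cap\langle e_1,e_2\rangle)\oplus(L\cap\langle f_1,f_2\rangle).$$
This suffices. An element of $\mathrm{SL}_2(F)^2\subset H_2(F)$ moves these lines to the standard ones, and the graded lattices then come from $M(F)$.

Put $L_i=L\cap V^{(i)}$. The projection of $L$ to $V^{(i)}$ is the dual of $L_i$. Since $V^{(i)}$ is a symplectic plane, this dual is $\varpi^{-c_i}L_i$ for some $c_i\ge0$. The quotient $L/(L_1\oplus L_2)$ is the graph of an $s$-equivariant isomorphism
$$\varpi^{-c_2}L_2/L_2\simeq\varpi^{-c_1}L_1/L_1.\tag{3}$$
In particular $c_1=c_2=:c$.

- Suppose $c=0$. Then $L=L_1\oplus L_2$. Each plane carries just one further vector or lattice, and we choose a basis of $L_i$ adapted to it.
- Suppose $c>0$ and all the given vectors are zero. Choose a basis $e_2,f_2$ of $L_2$, adapted to $L'$ if it is present. Transport it through (3) and lift it to a basis $e_1,f_1$ of $L_1$. Then $L$ is generated by $L_1$, $L_2$, $\varpi^{-c}(e_1+e_2)$ and $\varpi^{-c}(f_1+f_2)$, so it splits as required.
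- Suppose $c>0$ and some $v_i\ne0$. Then $s$ has eigenvalues $\nu(s)$ and $1$ on $V^{(i)}$. By (3), its characteristic polynomials on the two planes agree modulo $\varpi$. Its eigenvalues are roots of unity of order prime to $p$, so they are $\nu(s)$ and $1$ on both planes. Take corresponding eigenvectors $e_i,f_i$.

This proves Theorem 2(a).

### 5.6 The Friedberg–Jacquet case

Take
$$A=\{(\operatorname{diag}(a,t_2,\dots,t_n),\operatorname{diag}(b,t_2,\dots,t_n))\}\subset H.$$
Its cocharacter lattice is generated by the minuscule cocharacters $(\varepsilon_1,1)$ and $(\varepsilon_i+\varepsilon_{n+i},0)$ for $1\le i\le n$.

The group $H_M$ is the diagonal torus of rank $2n$. It acts on $M/B_M=(\mathbb P^1)^{n-1}$, and the stabiliser of $(1,\dots,1)$ is $A$. This proves (O).

For (E), let $L\subset F^n\oplus F^n$ be fixed by $s=(s_1,s_2)$. Let $L_i$ be its intersections with the two summands, and $L_i^+$ its projections to them. Then $L$ is the fibre product of $L_1^+$ and $L_2^+$ over
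$$Q=L/(L_1\oplus L_2)\simeq L_i^+/L_i.$$
If $\dim Q/\varpi Q=n$, then $Q/\varpi Q\simeq L_i^+/\varpi L_i^+$ for both $i$. This gives $\det s_1\equiv\det s_2$ modulo $\varpi$, contradicting $\nu(s)\ne1$.

So we can write $Q=\bigoplus_{j=2}^n\mathcal Oy_j$, where some $y_j$ may be zero. Choose bases $(e_j)$ of $L_1^+$ and $(f_j)$ of $L_2^+$ with $e_1,f_1\mapsto0$ and $e_j,f_j\mapsto y_j$. To do this, lift the nonzero $y_j$, complete the lifts to a basis, and correct the remaining vectors by combinations of the lifts.

Then $L$ is the direct sum of its intersections with $Fe_1$, $Ff_1$ and the planes $\langle e_j,f_j\rangle$ for $j\ge2$. This proves (E).

Hence $J_R=I(A)$. Membership in $I(A)$ means that the restriction of $\sigma(P)$ to $x_{n+i}=x_i^{-1}$ is divisible by $1-x_1z$. That restriction is invariant under permutations and inversions of the $x_i$. The argument of Lemma 2.2 now gives Theorem 2(b). ∎

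## 6. Proof of Theorem 1

### 6.1 Part (a)

For $a\in\mathbb Z^n$ put $L(a)=\bigoplus\varpi^{a_i}\mathcal Oe_i$, and call $a$ dominant if it is non-increasing. For dominant $a$, write $\operatorname{inv}(L,L')=a$ if the pair $(L,L')$ is conjugate to $(L(0),L(a))$.

By (1), elements of $\mathcal S_R^K$ are $\mathrm{GL}_n(F)$-invariant functions of triples $(L_1,L_2,v)$. The double coset basis of $\mathcal H_R$ can be written $T_{a,b}$, with $a,b$ dominant, so that
$$(T_{a,b}\Phi_0)(L_1,L_2,v)=\#\{L\ni v:\ \operatorname{inv}(L_1,L)=a,\ \operatorname{inv}(L,L_2)=b\}.\tag{4}$$

Decompose $\mathcal S_R^K=\bigoplus_c\mathcal S_c$ according to $c=\operatorname{inv}(L_1,L_2)$. Then $\mathcal S_c$ is the module of $D^\times$-invariant Schwartz functions on $F^n$, where
$$D=\operatorname{End}L(0)\cap\operatorname{End}L(c)=\{(x_{ij}):\operatorname{val}x_{ij}\ge\max(0,c_i-c_j)\}.$$

*Claim.* The functions $1_{L(a)}$ with $a$ and $c-a$ dominant form an $R$-basis of $\mathcal S_c$.

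The ring $D$ contains the diagonal idempotents, so every $D$-stable lattice has the form $L(a)$. Stability means $0\le a_i-a_j\le c_i-c_j$ for $i<j$. Thus the lattices in the claim are exactly the $D$-stable lattices. Each is generated over $D$ by the single vector $\sum\varpi^{a_i}e_i$. Independence follows by evaluating a relation at a generator of a maximal lattice occurring in it.

Next suppose $Dv=Dv'$, and write $v'=xv$ with $x\in D$. Then $Dx+\operatorname{Ann}(v)=D$. The ring $D$ is semilocal, so Bass's lemma [Lam, (20.9)] shows that $x+\operatorname{Ann}(v)$ contains a unit. Hence $v'\in D^\times v$.

The orbit of a vector $v\ne0$ is therefore the lattice $Dv$ minus its finitely many maximal proper stable sublattices. This orbit is compact and open. By inclusion–exclusion, its characteristic function lies in the span of the $1_{L(a)}$.

Finally, let $f\in\mathcal S_c$ and choose any stable lattice $L(a)$. The function $f-f(0)1_{L(a)}$ has compact support in $F^n\setminus\{0\}$, so it is supported on finitely many orbits. This proves the claim.

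We now use the standard triangularity of Hecke multiplication [Mac, Ch. V]. If a lattice $L$ has the two relative positions in (4), then $\operatorname{inv}(L_1,L_2)\le a+b$ in the dominance order. If $\operatorname{inv}(L_1,L_2)=a+b$, there is exactly one such $L$. For the pair $(L(0),L(a+b))$ it is $L(a)$.

So $T_{a,b}\Phi_0$ has component $1_{L(a)}$ in $\mathcal S_{a+b}$, and its other components lie in the $\mathcal S_c$ with $c<a+b$. There are only finitely many dominant elements below a given one. The claim therefore shows that the $T_{a,b}\Phi_0$ form a basis of $\mathcal S_R^K$.

### 6.2 Parts (b) and (c)

Part (b) is row 1 of Theorem 2, since $\mathcal E$ is a choice of $E_\Theta$ by §2.3.

For (c), identify the zero section $G/H$ with $\mathrm{GL}_n$ through $(g_1,g_2)\mapsto g_1g_2^{-1}$. The restriction of $(P_1\otimes P_2)\Phi_0$ to it is the convolution $P_1P_2'$. So $P\Phi_0$ vanishes on the zero section exactly when $P\in\mathfrak d$.

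Every trace satisfies the hypothesis of Lemma 2.1, because the sum defining its value at $x$ is constant on cosets of $\bar\nu(K_x)$. By the support statement of that lemma, the set of local factors in (c) is $J_R\cap\mathfrak d$.

On Satake parameters, the map $P_1\otimes P_2\mapsto P_1P_2'$ is the substitution $y_i=x_i^{-1}$. Hence $\mathcal E\in\mathfrak d$. Also $\mathcal H_R/\mathfrak d$ is the Hecke algebra of $\mathrm{GL}_n$, which is a free $R$-module. Therefore $(q-1)u+\mathcal Ew$ lies in $\mathfrak d$ if and only if $u\in\mathfrak d$. Together with (b), this proves (c). ∎

### 6.3 Consequences for the main theorems of [G1]

**Norm relations.** Take $n=2$, $F=\mathbb Q_p$ and $R=\mathbb Z[1/p]$. Then $\mathcal E$ is a unit multiple of $\mathcal P'_p(1)$. The motivic relations of [G1, Theorem A] are obtained by applying the equivariant Rankin–Eisenstein map to the identities $\operatorname{Tr}\delta_p=P\Phi_0$.

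By §2.1 and Theorem 1, the operators $P$ arising from all integral data are exactly the elements of $(p-1,\mathcal P'_p(1))$. Those arising from the data used in that theorem, which vanish at the origin, are exactly the elements of
$$\big(\mathcal P'_p(1),\ (p-1)(1-S_1S_2),\ (p-1)(T_1-S_1T_2)\big).$$

**Periods.** Let $\Pi$ be a smooth representation of $\mathrm{GL}_n(F)^2$ with a spherical Hecke eigenvector $W_0$. Let $R\subset\mathbb C$ contain $1/p$ and the eigenvalues of $\mathcal H_{\mathbb Z}$ on $W_0$. Let $\mathcal Z$ be an $H(F)$-invariant form on $C_c^\infty(F^n)\otimes\Pi$ with $\mathcal Z(1_{\mathcal O^n}\otimes W_0)=1$.

**Corollary 6.1.** As $\phi\otimes1_{gK_1}$ runs over the integral data, the values $\mathcal Z(\phi\otimes gW_0)$ generate exactly the ideal $(q-1,L(\Pi,0)^{-1})$ of $R$.

*Proof.* Give $K$ volume one and consider the linear form $[\phi\otimes\xi]\mapsto\mathcal Z(\phi\otimes\xi W_0)$ on the coinvariants. It sends $\operatorname{Tr}[\phi\otimes1_{gK_1}]=[\phi\otimes1_{gK}]$ to $\mathcal Z(\phi\otimes gW_0)$. It sends $P\Phi_0$ to the eigenvalue of $P'$ on $W_0$.

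By Theorem 1, the traces span $(q-1,\mathcal E)\Phi_0$. Since $\mathcal E'$ is a unit multiple of $\mathcal E$, the result follows. ∎

Taking products over primes different from $\ell$ removes the auxiliary abelian $L$-factors from [G1, Theorem B(2)], with no coprimality condition on the levels.
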